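# Tracking Mobile Users with Sublogarithmic Overhead

Claude

*Autonomous unpublished manuscript*

## Abstract

Awerbuch and Peleg showed that a mobile user can be tracked in any $n$-vertex network with a polylogarithmic competitive ratio. Alon, Kalai, Ricklin and Stockmeyer proved that some networks require ratio $\Omega(\log n/\log\log n)$. For planar networks, the best known ratio has been logarithmic, while a constant ratio is possible on the two-dimensional mesh. This leaves the question of how much planarity alone can save.

Our first result is a deterministic $O(\sqrt{\log n})$-competitive protocol for weighted planar networks, and more generally for networks that exclude a fixed minor. We then prove a matching lower bound, which holds for randomized protocols on series-parallel networks. In fact, we determine the whole tradeoff: find stretch $\Theta(K)$ corresponds to move overhead $\Theta(1+\frac{\log n}{K})$. If the network is both planar and doubling, the ratio drops to a constant. Finally, we show that the optimal ratio on the $d$-dimensional mesh is $\Theta((\log n)^{(d-2)/(d-1)})$ for every fixed $d\ge 3$. All bounds on the competitive ratio also hold for distributed directories.

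## 1 Introduction

In the *mobile user problem* of Awerbuch and Peleg [AP95], a user travels in a network whose processors have only local information. A *move* relocates the user, and a *find* delivers a message from a given processor to the user. With full information, each request would cost the distance between its two endpoints.

The *find stretch* and the *move overhead* measure how much more a protocol pays for the two kinds of requests. The *competitive ratio* compares total costs. In the closely related *distributed directory* problem, the user is a shared object, and each request fetches it to the requesting processor. This problem underlies token-based mutual exclusion and distributed transactional memory [DH98, HS07].

For general networks, the protocol of [AP95] is based on a hierarchy of sparse covers and has polylogarithmic stretch and overhead. Alon et al. [AKRS94] proved a lower bound of $\Omega(\log n/\log\log n)$ on the competitive ratio for hypercubes, highly expanding graphs and graphs of large girth. The Arrow directory, run on a random tree embedding, is $O(\log n)$-competitive [GK17].

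Much subsequent work concerns networks with geometric structure. Hierarchical protocols are known for wireless and sensor networks [ADM04] and for doubling metrics [HS07]. They are also known for planar networks, through the sparse covers of Busch, LaFortune and Tirthapura [BLT14], and for minor-free networks [AGMW10, Fil25]. These protocols pay once for each distance scale, which gives ratio $O(\log\Delta)$ for aspect ratio $\Delta$, or $O(\log n)$ in unweighted networks. The Trail protocol [KASD09] avoids clusters, but it also has a logarithmic update factor.

Constant ratios are known in special cases, including trees [DH98] and, for directories, rings [KW19]. Sarkar and Gao [SG10] obtained linear update and find costs in sensor fields that densely cover a planar region, such as the two-dimensional mesh. Their search walks around boxes, and so relies on more than planarity. To our knowledge, neither a sublogarithmic upper bound nor a superconstant lower bound was known for planar networks in general, or for meshes of fixed dimension $d\ge3$.

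### 1.1 Our Contribution

We determine the optimal competitive ratio in these settings. We use the standard sequential model, in which only communication is charged (Section 2).

**Theorem 1.1.** *Fix $h$. For every $K\ge1$, every weighted $K_h$-minor-free network on $n$ vertices admits a deterministic protocol with find stretch $O(K)$ and move overhead $O(1+\frac{\log n}{K})$. In particular, it admits an $O(\sqrt{\log n})$-competitive protocol.*

The bounds do not depend on the aspect ratio. The competitive ratio is unchanged if messages are charged in proportion to their size (Section 3.4). Our second result is that Theorem 1.1 is tight for every $K$ and every $h\ge4$.

**Theorem 1.2.** *There are arbitrarily large unweighted series-parallel networks on which:*

*(a) every randomized directory, and hence every randomized tracking protocol, has competitive ratio $\Omega(\sqrt{\log n})$;*

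*(b) every randomized tracking protocol with find stretch $K$ has move overhead $\Omega(1+\frac{\log n}{K})$.*

Thus the constant ratio of [SG10] does not extend to all planar networks. It does extend to those that are also doubling, with no assumption on density or holes.

**Theorem 1.3.** *Every weighted planar network with doubling constant $\lambda$ admits a deterministic protocol with find stretch $O(\lambda^3)$ and move overhead $O(1)$.*

Every finite point set in the Euclidean plane has a planar spanner of constant stretch [KG92], and such a spanner is doubling. Hence the complete Euclidean network on any planar point set admits a constant-competitive protocol.

#### Higher dimensions

The doubling property alone is not enough either.

**Theorem 1.4.** *Fix $d\ge3$. On the $d$-dimensional mesh with $n$ vertices, the optimal competitive ratio is $\Theta((\log n)^{(d-2)/(d-1)})$. This holds for tracking and for directories, and for both deterministic and randomized protocols.*

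### 1.2 Proof Overview

#### 1.2.1 Proof of Theorem 1.1

We cut the network recursively along shortest paths, as in [Tho04, AG06]. The user is responsible for the $O(\log n)$ separating paths of the regions that contain it. It reports to such a path only when the distance walked since its last report exceeds $K$ times its distance to the path. This is the breakpoint rule of shallow-light trees [ABP90, KRY95], applied online, and it makes each path cost a $1/K$ fraction of the walk.

A finder cannot afford to inspect $\log n$ paths. We show that it needs only the first path that comes near it, together with the boundary of that path's region. Either the user reported to the path recently, or the user recently crossed the boundary. To keep boundaries of constant size in minor-free graphs, we combine path separators with the cop decomposition of [And86, AGGNT19].

#### 1.2.2 Proof of Theorem 1.2

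The user follows a random shortest path in a diamond graph, as in the online Steiner tree lower bound of Imase and Waxman [IW91]. A vertex that the user is about to reach has many possible directions of approach. Either it searches a constant fraction of them, or it is warned in advance. A warning has to guess a branch that the user has not taken, and the wrong guesses occupy disjoint parts of the graph.

#### 1.2.3 Proofs of Theorems 1.3 and 1.4

On the plane we keep a trail from a fixed vertex to the user and search for it along closed curves, as in [KASD09]. Shortcutting in the manner of [KRY95] keeps the trail short at constant amortized cost. The main step is to find short separating curves in any planar doubling graph.

In higher dimensions, curves no longer separate. We place evenly spaced portals on separating hyperplanes, following Arora [Aro98]. Le and Solomon [LS20] use such relay points one distance scale at a time and charge each scale to the minimum spanning tree. We use the same accounting, with the user's walk in place of the tree. The lower bound shows that the detours needed at different scales cannot be shared.

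## 2 Preliminaries

A network is a connected graph $G$ with edge weights $w(e)\ge1$. We write $\mathrm{dist}_H$ for distance in a subgraph $H$, and omit the subscript when $H=G$. The closed ball of radius $r$ around $u$ is $B(u,r)$. The *doubling constant* is the least $\lambda$ such that every ball is covered by $\lambda$ balls of half its radius. An *$r$-net* is a maximal set of vertices with pairwise distances greater than $r$.

**The model.** Each vertex is a processor that knows $G$ and the user's initial position $s$. A processor acts only when it receives a request or a message. Sending a message over $e$ costs $w(e)$. A request is issued only after all activity for the previous one has stopped. With the user at $v$, there are two requests:

- $\mathrm{Find}(u)$ is issued at $u$, and a chain of messages must reach $v$.
- $\mathrm{Move}(u)$ is issued at $v$, a chain of messages must reach $u$, and the user relocates to $u$.

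Both have optimal cost $\mathrm{dist}(u,v)$, and $\mathrm{OPT}$ is the sum of the optimal costs. A *fetch* to $u$ is $\mathrm{Find}(u)$ followed by $\mathrm{Move}(u)$. A *directory* is a protocol that only has to serve sequences of fetches.

A protocol is *$c$-competitive* if its cost is at most $c\cdot\mathrm{OPT}+b$, with $b$ independent of the request sequence. It has *find stretch* $K$ if each find costs at most $K$ times its optimum. It has *move overhead* $\mu$ if the moves together cost at most $\mu$ times their optimum, plus $b$. Our upper bounds have $b=0$.

A randomized protocol is a distribution over deterministic ones. Its costs are measured in expectation, against an oblivious adversary.

**Records.** Our protocols execute a move edge by edge along a shortest path. The *time* $T$ is the total distance that the user has walked.

In Sections 3 and 6, a *record* $(y,t)$ states that the user was at $y$ at time $t$. A vertex receives a record whenever the user visits it, and it may receive others by message. It keeps only the latest one. Each vertex also keeps a pointer along the edge by which the user last left it.

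**Observation 2.1.** *Suppose $u$ knows a record $(y,t)$ and the user is at $v$. Then going to $y$ and following pointers reaches the user at cost at most $\mathrm{dist}(u,v)+2(T-t)$.*

*Proof.* We have $\mathrm{dist}(y,v)\le T-t$. Following a pointer along $e$ increases the time of the user's last visit to the current vertex by at least $w(e)$. ∎

**Probes.** For the lower bounds, consider a deterministic protocol on an unweighted network, and deliver messages in the order in which they are sent. A request *touches* the vertex where it is issued and every vertex that receives a message. For any run of consecutive requests, the touched vertices and traversed edges form a connected subgraph. This subgraph contains the user's positions, and its number of edges is at most the cost of the run.

Let $\Gamma$ be a configuration between requests. The *probe* $S(\Gamma,u,\beta)$ consists of $u$ and the recipients of the first $\beta$ messages that $\mathrm{Find}(u)$ would send in $\Gamma$. It is the vertex set of a connected subgraph with at most $\beta$ edges.

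**Observation 2.2.** *Suppose a nonempty sequence of requests is served from $\Gamma$ without touching $S(\Gamma,u,\beta)$. If the next request is $\mathrm{Find}(u)$, then it costs at least $\beta$.*

*Proof.* The processors of the probe are in the same states as in $\Gamma$, so the first $\beta$ deliveries are unchanged. None of them reaches the user, whose position has been touched. ∎

## 3 Tracking in Minor-Free Networks

Constants in this section depend on $h$. We use the following family of paths, whose construction is deferred to Section 3.3.

**Lemma 3.1.** *There is a family $\mathcal Q$ of paths in $G$ with the following properties. Each $Q\in\mathcal Q$ is a shortest path of an induced subgraph $G_Q$, called its domain, and has a set $\partial Q\subseteq\mathcal Q$ of $O(1)$ boundary paths. Moreover:*

1. *Every vertex lies in $G_Q$ for $O(\log n)$ paths $Q$.*
2. *For every nonempty connected vertex set $X$, some $Q$ meets $X$ and satisfies $X\subseteq G_Q$.*
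3. *Every vertex outside $G_Q$ with a neighbor in $G_Q$ lies on a path $Q'\in\partial Q$ with $G_Q\subseteq G_{Q'}$.*

### 3.1 The protocol

The user carries a time $t_Q$ for each path $Q$ whose domain contains it. Initially these times are $0$.

**Moves.** After a step from $x$ to $y$, do the following for each $Q$ with $y\in G_Q$.

- **Step 1.** If $x\notin G_Q$, set $t_Q$ to the time at which the user left $x$.
- **Step 2.** If $T-t_Q>K\cdot\mathrm{dist}_{G_Q}(y,Q)$, send the record $(y,T)$ to a vertex of $Q$ that is nearest to $y$ in $G_Q$, and set $t_Q=T$. We call this a *report*.

**Finds.** If the user is not at $u$, run rounds $r=1,2,4,\dots$ until the user is reached. In round $r$, let $Q$ be the path given by property 2 for $X=B(u,r)$.

- **Step 1.** For each $Q'\in\{Q\}\cup\partial Q$, visit all vertices $z\in Q'$ with $\mathrm{dist}_{G_{Q'}}(u,z)\le7Kr$. Also visit $s$ if $\mathrm{dist}(u,s)\le7Kr$. Return to $u$.
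- **Step 2.** Pursue the latest record seen, if there is one, as in Observation 2.1. If the pursuit would cost more than $5Kr$, abandon it and return to $u$.

### 3.2 Bounding the stretch and the overhead

**Lemma 3.2.** *Suppose the user is at $v\in G_Q$ and $\mathrm{dist}_{G_Q}(v,Q)\le\rho$. Then some vertex $z$ holds a record of time at least $T-K\rho$, and one of the following holds:*

- *$z=s$ and $\mathrm{dist}(v,s)\le K\rho$;*
- *$z$ lies on some $Q'\in\{Q\}\cup\partial Q$ with $G_Q\subseteq G_{Q'}$, and $\mathrm{dist}_{G_{Q'}}(v,z)\le3K\rho$.*

*Proof.* Step 2 of a move ensures that $T-t_Q\le K\rho$. Consider how $t_Q$ received its current value. The user has stayed in $G_Q$ since that assignment.

If $t_Q$ is the initial value, then $T\le K\rho$, and we take $z=s$.

Suppose $t_Q$ was set when the user entered $G_Q$ from $x$. Take $z=x$, which the user visited at time $t_Q$. By property 3, $x$ lies on some $Q'\in\partial Q$ with $G_Q\subseteq G_{Q'}$. The walk from $x$ to $v$ lies in $G_{Q'}$ and has length at most $K\rho$.

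Otherwise $t_Q$ was set by a report from some $y$ to some $z\in Q$. Then $\mathrm{dist}_{G_Q}(v,y)\le K\rho$. Also $\mathrm{dist}_{G_Q}(y,z)=\mathrm{dist}_{G_Q}(y,Q)\le K\rho+\rho$. Adding these bounds proves the lemma. ∎

*Proof of Theorem 1.1.* Consider round $r$ of a find. Since $Q'$ is a shortest path in its domain, the vertices visited on $Q'$ lie on a subpath of length at most $14Kr$. There are $O(1)$ such paths, so the round costs $O(Kr)$.

Suppose $r\ge\mathrm{dist}(u,v)$. The ball $B(u,r)$ lies in $G_Q$ and meets $Q$. Hence $\mathrm{dist}_{G_Q}(u,v)\le r$ and $\mathrm{dist}_{G_Q}(v,Q)\le2r$. By Lemma 3.2 with $\rho=2r$, Step 1 sees a record of time at least $T-2Kr$. By Observation 2.1, Step 2 then succeeds. The last round therefore has $r<2\,\mathrm{dist}(u,v)$, and the find costs $O(K)\,\mathrm{dist}(u,v)$.

A report to $Q$ costs less than $(T-t_Q)/K$. Charge it to the steps taken during $[t_Q,T]$, all of which end in $G_Q$. For a fixed $Q$, these time intervals do not overlap. By property 1, a step along $e$ is charged $O(\log n)\,w(e)/K$ in total. This proves the overhead bound, and $K=\sqrt{\log n}$ gives the competitive ratio. ∎

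### 3.3 Constructing the path family

We use the following result as a black box. For planar graphs, it holds with $m=1$ and three paths [Tho04].

**Theorem 3.3 (Abraham and Gavoille [AG06]).** *For every $h$ there is a $\kappa$ such that every connected weighted $K_h$-minor-free graph $R$ has vertex sets $S_1,\dots,S_m$ with the following properties. Each $S_i$ is a union of shortest paths of $R-(S_1\cup\dots\cup S_{i-1})$. There are at most $\kappa$ paths in total. Every component of $R-\bigcup_iS_i$ has at most $|V(R)|/2$ vertices.*

*Proof of Lemma 3.1.* We recursively define connected induced subgraphs, called *regions*, starting from $G$. Each region $R$ receives a connected *core* $X_R\subseteq R$, and its children are the components of $R-X_R$. Thus every neighbor of $R$ outside $R$ lies in the core of an ancestor. We say that $R$ *sees* an ancestor's core if it is adjacent to that core.

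Fix a vertex $x\in R$. The core $X_R$ is the union of the following paths, which we add to $\mathcal Q$.

- The paths of Theorem 3.3. A path of $S_i$ has domain $R-(S_1\cup\dots\cup S_{i-1})$.
- *Connectors*, which are shortest paths in $R$ starting at $x$, with domain $R$. We take one connector to each of the preceding paths. For each core that $R$ sees, we take one connector to a vertex of $R$ adjacent to that core.

Suppose $R$ sees the cores of two ancestors $A\supsetneq A'$. Then $A'$ also sees $X_A$, so $X_{A'}$ is adjacent to $X_A$ by construction. Hence $R$ and the cores that it sees form a clique minor, and $R$ sees at most $h-2$ cores. It follows that each core consists of at most $2\kappa+h$ paths.

For a path $Q$ of $X_R$, let $\partial Q$ consist of the paths of $X_R$ and the paths of the cores that $R$ sees. Then $|\partial Q|=O(1)$. The recursion has depth at most $1+\log_2n$, which gives property 1.

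For property 2, take the deepest region $R$ that contains $X$. Then $X$ meets $X_R$. If $X$ meets some $S_i$, take the least such $i$ and a path of $S_i$ that meets $X$. Otherwise take a connector that meets $X$.

For property 3, let $Q$ be a path of $X_R$, and let $y\notin G_Q$ have a neighbor in $G_Q$. If $y\notin R$, then $y$ lies in a core that $R$ sees, and the domain of every path of that core contains $R$. If $y\in R$, then $Q$ is a path of some $S_i$, and $y$ lies on a path of some $S_j$ with $j<i$. The domain of that path contains $G_Q$. ∎

### 3.4 Reducing the message size

Assume that the weights are integers with total $W$, that words have $\Theta(\log W)$ bits, and that $K\le\log n$. Whenever $T\ge W$, traverse a spanning tree, erase all records, and restart with $s$ equal to the current position. This adds $O(1)$ to the overhead and keeps $T<2W$. Now every message has $O(1)$ words, except for the list of times $t_Q$ that travels with the user.

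Let $A(T)$ be the set of integers $x\in[0,T]$ such that $2^i$ divides $x$ and $T-x<2^{i+1}$ for some $i\ge0$. Given $T$, an element of $A(T)$ is described by $O(\log\log W)$ bits. In place of $t_Q$, store the largest $\tilde t_Q\in A(T)$ with $\tilde t_Q\le t_Q$. This value can be maintained, because $A(T')\cap[0,T]\subseteq A(T)$ for $T'\ge T$.

If $T>t_Q$, choosing $i$ with $2^{i-1}<T-t_Q\le2^i$ shows that $T-\tilde t_Q\le3(T-t_Q)$. Using $\tilde t_Q$ in the reporting rule therefore preserves Lemma 3.2 and at most triples the charges.

Store the list in a fixed order of the paths. It then takes $O(\log n\log\log W)$ bits, which is $O(\log\log n)$ words since $W\ge n-1$. If every word is charged, the overhead is $O(\log\log n+\frac{\log n}{K})$, and the competitive ratio remains $O(\sqrt{\log n})$.

## 4 A Matching Lower Bound

The diamond graph $D_0$ is an edge from a source to a sink. The graph $D_i$ consists of two parallel *branches*, each made of two copies of $D_{i-1}$ in series. The vertex shared by the two copies in a branch is a *midpoint*.

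The graph $D_k$ is series-parallel and has $n=\Theta(4^k)$ vertices. We take $k$ large. The copies of $D_i$ in the recursive construction are *cells of level $i$*. A cell is attached to the rest of the graph only at its source and sink, which we call its *terminals*.

### 4.1 The request sequence

Requests come in independent phases. In each phase, the user travels from one terminal of $D_k$ to the other, at distance $L=2^k$. By symmetry, assume that it starts at the source. Let $\eta(x)$ be the distance of $x$ from the source.

Choose one branch in every cell of positive level, independently and uniformly. The cell $D_k$ is *active*, and so are the two children in the chosen branch of an active cell. The active edges form a shortest path $\pi$.

Let $J=2^j\ge4$ and $p\in[0,1]$ be parameters. For $j<i<k$, the chosen midpoint $a$ of an active cell of level $i+1$ is a *hub*. We put
$$R_a=2^i,\qquad r_a=R_a/J.$$
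The *entry* $e_a$ and the *checkpoint* $y_a$ are the vertices of $\pi$ at distances $R_a$ and $r_a$ before $a$.

We index hubs by $\eta(a)$, which is an odd multiple of $R_a$, so the index set is not random. Since $\eta(y_a)$ is an odd multiple of $r_a$, distinct hubs have distinct checkpoints. Summing by levels gives
$$\Lambda:=\sum_a r_a=(k-j-1)\frac{L}{2J}.$$

*Select* each hub independently with probability $p$. If the user is at the checkpoint of a selected hub $a$, the next request is a fetch to $a$. Otherwise the user steps to the next vertex of $\pi$. A step is a fetch in part (a) of the theorem and a move in part (b). The optimal cost of a phase is at most $2L$.

Let $I_b=[\eta(y_b),\eta(b)]$. A hub $a$ is *live* if $\eta(y_a)$ is not in the interior of $I_b$ for any selected hub $b$. This event is independent of $\pi$ and of the selection of $a$.

If $a$ is live, the user visits $y_a$. It also visits $e_a$. Indeed, $I_b$ is a dyadic interval and $\eta(e_a)$ is a multiple of $2R_a$. So if $\eta(e_a)$ is interior to $I_b$, then $\eta(y_a)$ is too.

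**Claim 4.1.** $\sum_a r_a\Pr[a\text{ is not live}]\le p\,(1+\frac{k}{2J})\Lambda$.

*Proof.* Fix $b$. If $\eta(y_a)$ is interior to $I_b$, then $r_a<r_b$. The checkpoints of one level are $2R_a$ apart. Those inside $I_b$ therefore contribute at most $r_b/(2J)+r_a$ to the sum of the values $r_a$. Over all levels, the contribution is at most $kr_b/(2J)+r_b$. Multiply by $p$ and sum over $b$. ∎

### 4.2 Bounding the cost of a phase

Fix a deterministic protocol and any configuration at the start of the phase. Let $A$ be the cost of the phase.

For a live hub $a$, let $\Gamma_a$ be the configuration when the user has arrived at $e_a$, and let $S_a=S(\Gamma_a,a,R_a/8)$. Let $H_a$ be the subgraph touched from then until the user has arrived at $y_a$.

- The hub $a$ is *cold* if it is live and $H_a$ misses $S_a$. By Observation 2.2, a find from a cold hub, issued when the user is at its checkpoint, costs at least $R_a/8$.
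- An active cell is *wasted* if its unchosen midpoint is touched during the phase. The hub $a$ is *wasteful* if it is a terminal of a wasted cell of level at least $\log_2r_a$.

**Claim 4.2.** $A\ge\frac14\sum_{a\text{ wasteful}}r_a$.

*Proof.* The subgraph touched in the phase is connected and contains the source. It therefore has at least $2^{m-1}$ edges in the unchosen branch of each wasted cell of level $m$. Unchosen branches of distinct active cells are edge-disjoint, and each cell has two terminals. ∎

**Lemma 4.3.** *For every hub $a$, we have $2\Pr[a\text{ is wasteful}]+\Pr[a\text{ is cold}]\ge\frac34\Pr[a\text{ is live}]$.*

*Proof.* Let $R_a=2^i$. Let $C$ and $C'$ be the active cells of level $i$ that end and begin at $a$, respectively. Condition on a selection of the other hubs for which $a$ is live. Condition also on the branch choices of all cells not contained in $C$ or $C'$. This fixes $a$, $\Gamma_a$ and $S_a$.

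Let $C=C_i\supset C_{i-1}\supset\dots\supset C_{i-j}$ be the active cells with sink $a$ at these levels. The source of $C_{i-j}$ is $y_a$. Let $Z$ consist of

- both midpoints of $C'$,
- both midpoints of $C_{i-j}$, and
- the unchosen midpoint of each $C_m$ with $i-j<m\le i$.

Every edge at $a$ lies in a child of one of these cells whose terminals are $a$ and a vertex of $Z$. Hence $Z$ separates $a$ from $e_a$.

We first show that
$$\Pr[S_a\cap Z\ne\emptyset]\le\tfrac14.\tag{1}$$
The midpoints of $C'$ are too far from $a$ to lie in $S_a$. Consider the cells $X\subseteq C$ with sink $a$. Call such a cell, of level $m\ge1$, *deep* if $S_a$ contains a vertex $x\in X$ with $\eta(a)-\eta(x)\ge2^{m-1}$. If $S_a$ meets $Z$, then some active cell is deep, and so some maximal deep cell is active.

The cell $C$ is not deep. If $X$ is a maximal deep cell of level $m$, then its source is not in $S_a$, since otherwise its parent would be deep. The probe thus enters $X$ through $a$ and uses at least $2^{m-1}$ edges of $X$.

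Maximal deep cells are edge-disjoint, and a cell of level $m$ in $C$ is active with probability $2^{m-i}$. These probabilities sum to at most $2(R_a/8)/R_a=1/4$. This proves (1).

Now reveal $\pi$ up to $y_a$. This determines $Z$ and $H_a$, but leaves the choices in $C_{i-j}$ and $C'$ uniform. Suppose that $S_a$ misses $Z$ and that $a$ is not cold. Then $H_a$ is connected, contains $e_a$, and meets the component of $a$ in $D_k-Z$. So $H_a$ contains a vertex of $Z$. With conditional probability at least $1/2$, this vertex is an unchosen midpoint, and then $a$ is wasteful.

Under the initial conditioning we therefore have $\Pr[\text{wasteful}]\ge\frac12(\frac34-\Pr[\text{cold}])$. Averaging proves the lemma. ∎

*Proof of Theorem 1.2.* (a) Let $J$ be the least power of two with $J^2\ge2k$, and let $p=1/J$. By Claim 4.1, $\sum_ar_a\Pr[a\text{ is live}]\ge\Lambda/2$. Whether $a$ is cold is independent of whether it is selected. Hence
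$$\mathbb E A\ \ge\ \sum_a p\,\frac{R_a}{8}\Pr[a\text{ is cold}]\ =\ \frac18\sum_ar_a\Pr[a\text{ is cold}].$$
Together with Claim 4.2 and Lemma 4.3, this gives $16\,\mathbb EA\ge\frac38\Lambda$. Thus $\mathbb EA=\Omega(\sqrt k\,L)$.

The bound holds from every starting configuration and for every deterministic protocol. Repeating phases eliminates the additive term $b$, and averaging extends the bound to randomized protocols.

(b) The overhead is at least $1$, so assume $K\le k$. Let $J$ be the least power of two with $J\ge32K$, and let $p=0$. Every hub is live, and all requests are moves. We now take probabilities over the protocol's coins and the earlier phases as well.

If $\mathrm{Find}(a)$ were issued with the user at $y_a$, its expected cost would be at most $Kr_a$. So $\Pr[a\text{ is cold}]\le8K/J\le1/4$. Lemma 4.3 gives $\Pr[a\text{ is wasteful}]\ge1/4$. By Claim 4.2, each phase has expected cost at least $\Lambda/16=\Omega(kL/K)$. ∎

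## 5 Tracking on the Plane

Let $G$ be planar with doubling constant $\lambda$. For each $i\ge0$, fix a $2^i$-net $N_i$, and let $c_i(z)$ be a net point nearest to $z$. The *spoke* of $z$ at level $i$ is a fixed shortest path from $z$ to $c_i(z)$. A ball of radius $4\cdot2^i$ contains at most $\lambda^3$ points of $N_i$.

**Lemma 5.1.** *Let $r=2^i$ and $\mathrm{dist}(u,s)>4r$. There is a set $F$ of at most $2\lambda^3$ level-$i$ spokes, all contained in $B(u,4r)$, with the following property. Every path from $s$ to $B(u,r)$ either meets $F$ or uses an edge of weight greater than $r$ with an endpoint in $B(u,2r)$.*

*Proof.* Delete all edges of weight greater than $r$ that have an endpoint in $B(u,2r)$. Let $H$ be the component of $u$ in the remaining graph. It contains $B(u,r)$, so we may assume $s\in H$. Draw $H$ on the sphere.

The set $M=V(H)\cap(B(u,3r)\setminus B(u,2r))$ separates $u$ from $s$ in $H$. Choose a minimal set of edges, each incident to $M$, whose removal separates $u$ from $s$. By planar duality, some simple closed curve separates $u$ from $s$ and meets the drawing only by crossing each of these edges once.

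Slide each crossing along its edge to an endpoint in $M$. We obtain a closed curve that meets the drawing only at $M$. It has nonzero winding number in the sphere punctured at $u$ and $s$.

At each visit to a vertex $z\in M$, insert a round trip along the spoke of $z$. These spokes lie in $H$ and in $B(u,4r)\setminus B(u,r)$. In particular they avoid $u$ and $s$, and the winding number is unchanged.

The curve is now a concatenation of arcs between points of $N_i\cap B(u,4r)$. Each arc consists of a spoke, a curve inside a face, and another spoke. View the curve as a closed walk in the multigraph of these arcs, and decompose it into simple cycles. Winding numbers add, so one cycle has nonzero winding number. It has at most $\lambda^3$ arcs. Let $F$ be its spokes.

A path in $H$ from $s$ to $B(u,r)$ extends inside $B(u,r)$ to $u$. The extended path must meet the cycle, and it can do so only at a vertex of $F$. That vertex lies outside $B(u,r)$, so it is on the original path. ∎

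*Proof of Theorem 1.3.* We maintain a simple path $P$ from $s$ to the user's position $v$, called the *trail*. Its vertices store their predecessors and successors, and the user carries a copy of it. The invariant is
$$w(P[x,v])\le2\,\mathrm{dist}(x,v)\qquad\text{for all }x\in P.\tag{2}$$
For each edge $e$ of $P$, each endpoint $y$ of $e$, and each $i\ge0$ with $2^i<w(e)$, the vertex $c_i(y)$ stores a level-$i$ *marker* $(e,y)$. Creating or deleting $e$, together with its markers, costs $O(w(e))$.

**Moves.** After a step to $v$, append the new edge to $P$. If (2) fails, let $x$ be the first vertex of the resulting walk at which it fails. Replace the suffix from $x$ by a shortest path from $x$ to $v$.

No earlier vertex lies on this shortest path, since (2) would fail at that vertex too. So the new trail is simple, and it satisfies (2).

Let $U$ be the distance walked, $I$ the length inserted by replacements, and $E$ the length deleted. Then $2I\le E\le U+I$. Hence $I\le U$ and $E\le2U$, and the overhead is $O(1)$.

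**Finds.** Run rounds $r=2^i$ for $i=0,1,\dots$. If $\mathrm{dist}(u,s)\le4r$, go to $s$. Otherwise traverse the spokes of Lemma 5.1, and inspect $N_i\cap B(u,4r)$ for level-$i$ markers. A round costs $O(\lambda^3r)$.

By Lemma 5.1, a trail vertex $x$ is discovered at the latest when $r\ge\mathrm{dist}(u,v)$. It satisfies $\mathrm{dist}(u,x)\le5r$. Go to $x$ and follow the trail. By (2), the total cost is $O(\lambda^3)\,\mathrm{dist}(u,v)$. ∎

If only the competitive ratio matters, the user need not carry $P$. Let moves merely erase loops. After a find has followed $P[x,v]$, delete that subpath and extend the trail from $x$ to $v$ along a shortest path, again erasing loops. Following an edge is then paid for by its creation, and each find creates length $O(\mathrm{dist}(u,v))$. The ratio remains $O(\lambda^3)$.

## 6 Tracking in High Dimension

Let $G$ be the mesh on $\{0,\dots,N\}^d$, where $d\ge3$. Constants in this section depend on $d$. Theorem 1.4 follows from the two bounds below.

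### 6.1 The upper bound

Let $q$ be a power of two with $q=\Theta((\log n)^{1/(d-1)})$. The *scales* are the powers of two $r$ up to the first one that is at least $dN$.

At scale $r$, a *wall vertex* is a vertex with some coordinate divisible by $r$. A *portal* is a wall vertex with all coordinates divisible by $g=\max(1,r/q)$. Let $\Pi_r$ be the set of portals. Every vertex is within distance $dr$ of $\Pi_r$, and every wall vertex is within distance $dr/q$ of it.

**Moves.** The user carries a time $t_r$ for each scale, initially $0$. Suppose that after a step to $v$ we have $T-t_r>q\cdot\mathrm{dist}(v,\Pi_r)$. Then the user sends $(v,T)$ to a nearest portal and sets $t_r=T$. As in Section 3.2, each scale costs a $1/q$ fraction of the walk. The overhead is $O(1+\frac{\log n}{q})$.

**Claim 6.1.** *At every scale $r$, some vertex of $\Pi_r\cup\{s\}$ within distance $3dr$ of the user holds a record of time at least $T-qdr$.*

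*Proof.* The reporting rule ensures that $T-t_r\le qdr$. Let $T'$ be the last time the user was at a wall vertex, or $0$ if there is no such time. Applying the rule at time $T'$ shows that $t_r\ge T'-dr$.

Since time $T'$, the user has stayed in one cube of side $r$. Its position at time $t_r$ is therefore within $2dr$ of its current position. The record of time $t_r$ was either sent to a portal within $dr$ of that position, or is the initial record at $s$. ∎

**Finds.** In round $r$, visit all vertices of $\Pi_r\cup\{s\}$ within distance $4dr$ of $u$. The portals visited lie on $O(1)$ hyperplanes, where they form lattices of spacing $g$. The tour therefore costs $O(g(r/g)^{d-1})=O(q^{d-2}r)$. Then pursue the latest record with budget $r+2qdr$.

By Claim 6.1 and Observation 2.1, the round succeeds once $r\ge\mathrm{dist}(u,v)$. The stretch is $O(q^{d-2})$. By the choice of $q$, both the stretch and the overhead are $O((\log n)^{(d-2)/(d-1)})$.

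### 6.2 The lower bound

Assume that $N$ is large, and let $L$ be the largest power of two with $3L\le N$. The scales are now the $m=\Theta(\log n)$ powers of two in $[\sqrt L,L]$. Put
$$K=\lceil m^{(d-2)/(d-1)}\rceil,\qquad\gamma=\frac1{2(d-2)},\qquad\delta=cK^{-1/(d-2)},$$
where $c\le1/4$ is a small constant. Then $\delta r\ge8$ at every scale. We write vertices as $(t,x)$, with $t\in\mathbb Z$ and $x\in\mathbb Z^{d-1}$.

**A phase.** Choose a line $\ell(t)=\alpha+t\beta$, with $\alpha$ uniform in $[0,L]^{d-1}$ and $\beta$ uniform in $[0,1]^{d-1}$. Fetch the user to $v_t=(t,\lfloor\ell(t)\rfloor)$ for $t=0,1,\dots,L$ in order.

A *test* is a pair $a=(t_a,r_a)$, where $r_a$ is a scale and $t_a\in[1,L]$ is a multiple of $r_a$. Thus $\sum_ar_a=mL$. The test has a finder
$$u_a=(t_a,\lfloor\ell(t_a)+r_a\xi_a\rfloor),$$
where $\xi_a$ is uniform in $[0,1]^{d-1}$. All these random choices are independent.

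After the fetch to $v_t$, consider the tests with $t_a=t$ in a fixed order. Select each independently with probability $1/m$. For a selected test, fetch the user to $u_a$ and then back to $v_t$. The expected optimal cost of a phase is $O(L)$.

Fix a deterministic protocol and the configuration $\Gamma$ at the start of the phase. Let $A$ be the cost of the phase, and let $S_a=S(\Gamma,u_a,Kr_a)$. Call $a$ *cold* if $S_a$ has not been touched in this phase when $a$ is considered, and *warm* otherwise. This is independent of the selection of $a$, so Observation 2.2 gives
$$\mathbb EA\ \ge\ \frac Km\sum_ar_a\Pr[a\text{ is cold}].\tag{3}$$

For a vertex $z=(t,x)$, define
$$\rho(z)=\|x-\ell(t)\|_\infty,\qquad\tau_a(z)=\max(r_a,|t-t_a|).$$
The function $\rho$ changes by at most $1$ along an edge. Call $a$ *good* if every $z\in S_a$ satisfies
$$\rho(z)\ \ge\ \delta\,\tau_a(z)\,\big(\tau_a(z)/r_a\big)^{\gamma}.\tag{4}$$

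**Lemma 6.2.** *If $c$ is small enough, then every test is good with probability at least $1/2$.*

*Proof.* Write $r=r_a$ and $\omega=\ell(t_a)+r\xi_a$. The triple $(\omega,\beta,\xi_a)$ has density at most $L^{-(d-1)}$ on $[0,3L]^{d-1}\times[0,1]^{2(d-1)}$. At the price of a factor $3^{d-1}$ in the failure probability, we may assume that the triple is uniform on this box.

Now fix $\omega$. This fixes $u_a$ and $S_a$. Since $\ell(t)=\omega-r\xi_a+(t-t_a)\beta$, every fixed vertex $z$ and every $\theta>0$ satisfy
$$\Pr[\rho(z)<2\theta]\le(4\theta/\tau_a(z))^{d-1}.$$

Group the vertices of $S_a$ by the value $\tau=2^er\le Kr$ for which $\tau\le\tau_a(z)<2\tau$. Within one group, the right side of (4) is at most $\theta=4\delta\tau(\tau/r)^\gamma$, and $1\le\theta\le Kr$.

The probe is connected by at most $Kr$ edges. So the group splits into $O(Kr/\theta)$ sets of diameter at most $\theta$. Fix one representative of each set. If (4) fails in the group, then some representative has $\rho<2\theta$. This has probability
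$$O\!\left(\frac{Kr}{\theta}\Big(\frac\theta\tau\Big)^{d-1}\right)=O\!\left(K\delta^{d-2}\Big(\frac r\tau\Big)^{1/2}\right)=O(c^{d-2}2^{-e/2}).$$
The sum over $e\ge0$ is $O(c^{d-2})$. ∎

**Lemma 6.3.** *In every outcome, $\sum_{a\text{ warm and good}}r_a=O(A/\delta)$.*

*Proof.* Let $H$ be the subgraph touched in the phase. For each warm and good test $a$, choose $z_a=(t,x)\in S_a\cap H$. Let $b$ be the power of two with $b\le\rho(z_a)<2b$. By (4), $b\ge4$. Give $a$ the *label* $(b,\lfloor t/b\rfloor)$.

For each label that is used, take one test $a$ with that label and a path in $H$ from $z_a$ to $v_0$. Since $\rho(v_0)<1$, this path has at least $b/2$ edges. Along its first $b/2$ edges, $\rho$ stays in $[b/2,5b/2]$, and the first coordinate stays within $b/2$ of $t$. Any edge therefore arises in this way for only $O(1)$ labels. Hence
$$\sum_{\text{used labels}}b=O(A).$$

It remains to show that the tests with one given label have $\sum r_a=O(Y)$, where $Y=2b/\delta$. For such a test of scale $r$, inequality (4) gives
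$$r\le\tau_a(z_a)\le\tau_r:=Y(r/Y)^{\gamma/(1+\gamma)}.$$
In particular, $r\le Y$. Moreover, $b\le\rho(z_a)\le\rho(u_a)+Kr\le(K+1)r$. So only $O(\log(K/\delta))=O(1/\delta)$ scales occur.

At scale $r$, the values $t_a$ are multiples of $r$ in an interval of length $b+2\tau_r$. These tests contribute at most $b+3\tau_r$ to the sum. Over all scales, the terms $b$ add up to $O(b/\delta)=O(Y)$. The terms $\tau_r$ form a geometric series with sum $O(Y)$. ∎

Combining (3) with Lemmas 6.2 and 6.3, we obtain
$$\frac{mL}{2}\ \le\ \sum_ar_a\Pr[a\text{ is good}]\ \le\ O\!\left(\frac mK+\frac1\delta\right)\mathbb EA\ =\ O(m^{1/(d-1)})\,\mathbb EA.$$
Thus $\mathbb EA=\Omega(m^{(d-2)/(d-1)}L)$ from every starting configuration. Repeating phases and averaging over the protocol's coins gives the lower bound for directories, and hence for tracking. This completes the proof of Theorem 1.4. ∎
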